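\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\z{{\mathbb Z}}
\def\eps{\epsilon}

\title{A Universal Limsup Constant for Rarely Visited Sites of One-Dimensional Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n)$ be the number of sites that a random walk on $\z$ has visited exactly $k$ times by time $n$. For simple random walk, Major (1988) showed that $\limsup g_1(n)/\log^2n$ is a positive and finite constant, and Feng and Hao (2025) identified it as $1/16$.

We determine this limsup for every irreducible random walk on $\z$ and every $k\ge1$. If the steps have mean zero and finite variance $\sigma^2$, then
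\[
\limsup_{n\to\infty}\frac{g_k(n)}{\log^2n}=\frac{\sigma^2}{16}\qquad a.s.,
\]
and in all other cases the limsup is infinite. For centred walks with $\alpha$-stable tails, $1<\alpha<2$, we show that the correct normalization is $n^{2/\alpha-1}(\log\log n)^{2-2/\alpha}$.
\end{abstract}

\noindent\textbf{Keywords:} Random walk, Local time, Rarely visited site, Universality, Ladder height.

\noindent\textbf{MSC Classification:} 60F15, 60G50, 60J55

\section{Introduction}
Let $(S_n)_{n\ge0}$ be a random walk on $\z$ with $S_0=0$ and i.i.d.\ steps distributed as $X$. We always assume that it is irreducible, that is, every site is reached with positive probability. Put
\[
\xi(x,n)=\#\{0\le j\le n:S_j=x\},\qquad g_k(n)=\#\{x\in\z:\xi(x,n)=k\}.
\]
For simple random walk (SRW), Newman \cite{Ne84} found that $\e g_1(n)=2$ for all $n\ge1$. Erd\H{o}s and R\'ev\'esz asked how large $g_1(n)$ can be at exceptional times. Major \cite{Ma88} found the order of growth, and the constant was obtained recently by Feng and Hao \cite{FH25b}.

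\begin{thmA}[\cite{Ma88,FH25b}]
For SRW, $\displaystyle\limsup_{n\to\infty}\frac{g_1(n)}{\log^2n}=\frac1{16}$ almost surely.
\end{thmA}

Both proofs depend on the nearest-neighbour structure. Apart from the two extremes of the range, a site visited once by SRW separates the past of the path from its future, and this gives exact product formulas. A general walk can jump over a site many times without touching it. It is therefore not clear whether Theorem A is a universal law, nor which moments such a law would require. We know of no earlier result of this kind beyond SRW. Our main theorem covers all walks and all multiplicities.

\begin{thm}\label{main}
Let $S$ be an irreducible random walk on $\z$ and let $k\ge1$. With probability $1$,
\[
\limsup_{n\to\infty}\frac{g_k(n)}{\log^2n}=
\begin{cases}\sigma^2/16&\text{if }\e X=0\text{ and }\e X^2=\sigma^2<\infty,\\ \infty&\text{otherwise.}\end{cases}
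\]
\end{thm}

So the Erd\H{o}s--R\'ev\'esz problem has the same form of answer as the Hartman--Wintner law of the iterated logarithm and its converse: only the variance matters, and its finiteness is necessary. The theorem includes the constants for SRW with $k\ge2$, which are left open in \cite{FH25b}. The constant does not depend on $k$ because all the counts become large together.

\begin{thm}\label{joint}
Suppose that $\e X=0$ and $\e X^2=\sigma^2<\infty$. With probability $1$, for every $k\ge1$,
\[
\lim_{n\to\infty}\frac{\max_{j\le n}g_k(j)}{\log^2n}=\frac{\sigma^2}{16}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{g_k(n)-g_1(n)}{\log^2n}=0.
\]
The set of limit points of $(g_k(n)/\log^2n)_{k\ge1}$ in the product topology is $\{(t,t,\dots):0\le t\le\sigma^2/16\}$.
\end{thm}

For stable tails we find the normalization that replaces $\log^2n$. In this case we do not identify the constant.

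\begin{thm}\label{stable}
Let $1<\alpha<2$. Suppose that $\e X=0$ and $x^\alpha\p(\pm X>x)\to c_\pm\in[0,\infty)$ as $x\to\infty$, where $c_++c_->0$. There is a constant $C_X\in(0,\infty)$ such that, for every $k\ge1$,
\[
\limsup_{n\to\infty}\frac{g_k(n)}{n^{2/\alpha-1}(\log\log n)^{2-2/\alpha}}=C_X\qquad a.s.
\]
\end{thm}

Other classes of walks have long been understood. For a transient walk with escape probability $\gamma$, Pitt \cite{Pi74}, extending Erd\H{o}s and Taylor \cite{ET60}, proved that
\begin{equation}\label{pitt}
g_k(n)/n\to\gamma^2(1-\gamma)^{k-1}\qquad a.s.
\end{equation}
Flatto \cite{Fl76} proved a strong law of order $n/\log^2n$ for centred planar walks with $2+\eps$ moments.

For SRW on $\z$, Hatton and Sethuraman \cite{HS} showed that at the exit time of a long interval the rescaled counts $g_k$ are totally correlated in the distributional limit. This is the closest precedent for Theorem \ref{joint}. Rarely visited edges are studied in \cite{HPST}, and the minimal local time in \cite{To96,FH25a}. The survey \cite{ST00} discusses these questions together with those on favorite sites.

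Our proof has three parts. For the lower bound we factor paths into prime bridges, as Kesten \cite{Ke63} did for self-avoiding walks. The key estimate is that a prime bridge contains on average at least $h_+^2$ once-visited sites, where $h_+$ is the mean ascending ladder height. The variance then enters through the Wiener--Hopf factorization, and the same estimate drives the converse. We pass from one scale to the next by adapting the bootstrap of \cite{FH25b}. For the upper bound we use binomial moments of order $\log n$, following Major \cite{Ma88}. We show that a sequence of once-visited sites pays a price for each change of direction, and we combine the scales by a first moment bound with a barrier, of the kind familiar from branching random walk. Finally we compare $g_k$ with $g_1$ by inserting and erasing short loops, in the spirit of Kesten's pattern theorem \cite{Ke63}.

Section \ref{se:pre} fixes notation and recalls classical facts. Section \ref{se:main} reduces Theorems \ref{main} and \ref{joint} to three propositions, which are proved in Sections \ref{se:one}--\ref{se:conv}. Theorem \ref{stable} is proved in Section \ref{se:stable}.

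\section{Preliminaries}\label{se:pre}
The letters $c,C$ denote positive finite constants that may depend on the law of $X$ and may vary between occurrences. We write $a_n\asymp b_n$ if $cb_n\le a_n\le Cb_n$. Put $g_1^*(N)=\max_{n\le N}g_1(n)$.

A \emph{path} is a sequence $\omega=(\omega_0,\dots,\omega_n)$ of integers with $\omega_0=0$. Its length is $|\omega|=n\ge0$ and its weight is $w(\omega)=\p(S_{[0,n]}=\omega)$. The weight of a set of paths is the sum of their weights. Sub-paths, such as $S_{[a,b]}$, are translated to start at $0$. Concatenation is written $\omega\omega'$, and it multiplies weights. The \emph{reversal} $\tilde\omega_i=\omega_n-\omega_{n-i}$ has the same weight as $\omega$.

A time $j$ is \emph{single} for $\omega$ if $\omega_i\ne\omega_j$ for all $i\ne j$. Thus $g_1(\omega)$ counts single times. A single time stays single in any sub-path containing it, so
\begin{equation}\label{subadd}
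g_1(\omega\omega')\le g_1(\omega)+g_1(\omega').
\end{equation}
Let $H_x=\inf\{n\ge1:S_n=x\}$, $q_n=\p(H_0>n)$ and $v(y)=\p(H_y<H_0)$ for $y\neq0$. By reversal, $q_n$ is also the probability that $n$ is single for $S_{[0,n]}$. Hence
\begin{equation}\label{mean}
\e g_1(n)=\sum_{j=0}^nq_jq_{n-j}.
\end{equation}
For $T\ge1$ and $m\ge0$, let $W_T(m)$ be the sum of $w(\omega)$ over all choices of a path $\omega$ and of single times $0=j_0<\dots<j_m=|\omega|$ of $\omega$ with $j_i-j_{i-1}\le T$. Then $W_T(0)=1$. Cutting a path in the middle gives
\begin{equation}\label{W1}
W_T(1)\le\sum_{1\le t\le T}q_{\lfloor t/2\rfloor}^2.
\end{equation}

Now let $S$ be recurrent. Let $0=\tau_0<\tau_1<\cdots$ be its strict ascending ladder times, so that the \emph{ladder pieces} $S_{[\tau_{j-1},\tau_j]}$ are i.i.d. Put
\[
\tau^-=\inf\{n\ge1:S_n\le0\},\qquad p_n=\p(\tau^->n),\qquad h_+=\e S_{\tau_1},\qquad h_-=-\e S_{\tau^-}.
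\]
We use the following classical facts.
\begin{itemize}
\item[(F1)] Both $h_+$ and $h_-$ are finite if and only if $\e X^2=\sigma^2<\infty$, and then $h_+h_-=\sigma^2/2$. See \cite[XVIII.3 and XVIII.5]{Fe71}.
\item[(F2)] If $\sigma^2<\infty$, then $q_n\asymp p_n\asymp\p(\tau_1>n)\asymp n^{-1/2}$. See \cite[XII.7]{Fe71} and \cite[\S32]{Sp76}.
\item[(F3)] Let $a$ be the potential kernel. For distinct $y,z\ne0$,
\[
v(y)=\frac1{a(y)+a(-y)},\qquad \p_z(H_y<H_0)=v(y)\big(a(z)+a(-y)-a(z-y)\big),
\]
where $\p_z$ is the law of the walk started at $z$. If $\sigma^2<\infty$, then $a(x+1)-a(x)\to\pm\sigma^{-2}$ as $x\to\pm\infty$, so $v(y)\sim\sigma^2/(2|y|)$. See \cite[\S\S11, 28, 29]{Sp76}.
\item[(F4)] Under the hypotheses of Theorem \ref{stable}, $q_n\asymp n^{1/\alpha-1}$ and $\p(\max_{i\le n}|S_i|>x)\le Cn^{1/\alpha}/x$. The first estimate comes from the stable local limit theorem and Karamata's Tauberian theorem. The second is Doob's inequality together with $\e|S_n|\le Cn^{1/\alpha}$.
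\end{itemize}
We also use Harris' inequality: two increasing events of independent random variables are positively correlated. It was applied to points of increase by Peres \cite{Pe96}.

\section{Proof of Theorems \ref{main} and \ref{joint}}\label{se:main}
The theorems follow from three propositions.

\begin{proposition}\label{p:one}
If $\e X=0$ and $\e X^2=\sigma^2<\infty$, then $g_1^*(N)/\log^2N\to\sigma^2/16$ almost surely.
\end{proposition}

\begin{proposition}\label{p:comp}
Let $S$ be recurrent, $k\ge2$ and $0<\eps<1$. Almost surely, for all large $n$:
\begin{itemize}
\item[(i)] $g_k(n)\ge(1-\eps)g_1(n)-\eps\log^2n$;
\item[(ii)] $g_1(n)\ge(1-\eps)g_k(n)-\eps\log^2n$, if $\e X^2<\infty$;
\item[(iii)] $g_1(n)\ge(1-\eps)g_k(n)-\eps n^{2/\alpha-1}$, under the hypotheses of Theorem \ref{stable}.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p:conv}
If $S$ is recurrent and $\e X^2=\infty$, then $\limsup g_1(n)/\log^2n=\infty$ almost surely.
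\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{joint} assuming the propositions]
Suppose that $\e X=0$ and $\sigma^2<\infty$. Then $S$ is recurrent, and Propositions \ref{p:one} and \ref{p:comp} give $g_k(n)-g_1(n)=o(\log^2n)$. The other limit in Theorem \ref{joint} and the first case of Theorem \ref{main} now follow from Proposition \ref{p:one}.

By \eqref{mean} and (F2), $\e g_1(n)$ is bounded, so Fatou's lemma gives $\liminf g_1(n)/\log^2n=0$. Since $|g_1(n+1)-g_1(n)|\le1$, the limit points of $g_1(n)/\log^2n$ fill $[0,\sigma^2/16]$. This completes Theorem \ref{joint}.

Any other walk is either transient, or recurrent with $\e X^2=\infty$. In the first case $0<\gamma<1$ by irreducibility, and \eqref{pitt} applies. In the second case we use Propositions \ref{p:conv} and \ref{p:comp}(i).
\end{proof}

\section{Proof of Proposition \ref{p:one}}\label{se:one}
\subsection{Technical Estimates}
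We begin with two lemmas that hold for every recurrent walk.

A time $j$ is an \emph{increase time} of $\omega$ if $\omega_i<\omega_j$ for all $i<j$ and $\omega_i>\omega_j$ for all $i>j$. A \emph{bridge} is a path $\beta$ for which $0$ and $|\beta|$ are increase times. It is \emph{prime} if $|\beta|>0$ and it has no other increase time. Cutting at the increase times factors each bridge uniquely into primes, and every product of bridges is a bridge.

For a bridge $\beta$, let its \emph{size} $\|\beta\|$ be the number of its ladder times in $(0,|\beta|]$, and let $s(\beta)$ be the number of its single times in $(0,|\beta|]$. Both are additive under concatenation of bridges. Define
\[
V_j=\max\{s(\beta):\beta=S_{[\tau_a,\tau_b]}\text{ is a bridge},\ 0\le a\le b\le j\}.
\]
Sites above $S_{\tau_a}$ are unvisited at time $\tau_a$, so
\begin{equation}\label{gV}
g_1^*(\tau_j)\ge V_j.
\end{equation}

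The bridges of size $j$ have total weight $u_j=\p(\tau_j<\tau^-)$. Put $U(J)=\sum_{j=0}^Ju_j$. If $f_j$ is the total weight of the primes of size $j$, unique factorization gives $\sum u_jz^j=(1-\sum f_jz^j)^{-1}$ for $0<z<1$. So when $U(\infty)=\infty$, the restriction of $w$ to the primes is a probability measure $\nu$. In that case we put
\[
\mu=\sum_{\beta\text{ prime}}w(\beta)s(\beta)\in[1,\infty].
\]

\begin{lemma}\label{l:bridges}
Suppose that $U(\infty)=\infty$ and $0<\mu'<\mu$. Let $\mathcal B(J,M)$ be the set of bridges $\beta$ with $s(\beta)\ge\mu'M$ that are products of exactly $M$ primes, each of size at most $J$. For all large $J$ and $M$,
\[
w(\mathcal B(J,M))\ge\frac12\exp\Big(-\frac M{U(J)-1}\Big).
\]
\end{lemma}
\begin{proof}
Decomposing at the last renewal in $[0,J]$ gives $\sum_{i=0}^Ju_i\,\nu(\|\beta\|>J-i)=1$. Hence
\[
\nu(\|\beta\|\le J)\ge1-1/U(J)\ge e^{-1/(U(J)-1)}.
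\]
Choose $A$ such that the $\nu$-mean of $s\wedge A$ exceeds $\mu'$. The mean of $s\wedge A$ under $\nu(\,\cdot\mid\|\beta\|\le J)$ converges to it as $J\to\infty$. By Chebyshev's inequality, $M$ independent primes with this conditional law have $\sum s\ge\mu'M$ with probability at least $1/2$, once $J$ and $M$ are large.
\end{proof}

The next lemma is the source of both the constant and the converse.

\begin{lemma}\label{l:mu}
If $U(\infty)=\infty$, then $\mu\ge h_+^2$. This includes the case $h_+=\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of paths for which $0$ is an increase time and the final time is single. Let $\mathcal F_0\subset\mathcal F$ consist of those with no other increase time; it contains the path of length $0$. Every path in $\mathcal F$ is uniquely of the form $\beta_l\cdots\beta_1\varphi$, with $l\ge0$, each $\beta_i$ prime and $\varphi\in\mathcal F_0$. Conversely, such a product lies in $\mathcal F$, and its increase times are the starting times of its $l+1$ factors. Call $\varphi$ its \emph{tail}.

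\smallskip\noindent\textbf{Step 1: $w(\mathcal F_0)\ge h_+$.}
Let $\beta_1,\dots,\beta_r$ be i.i.d.\ with law $\nu$, independent of $S$. Call $y$ \emph{good} if $1\le y\le S_{\tau_1}$ and $\min_{n\le H_y}S_n>-r$. Each prime rises by at least $1$, so for good $y$ the path
\[
\Gamma_y=\beta_r\cdots\beta_1S_{[0,H_y]}
\]
belongs to $\mathcal F$. Let $\varphi_y$ be its tail. We claim that
\begin{equation}\label{transport}
\e\,\#\{y\text{ good}:\varphi_y=\varphi\}\le w(\varphi)\qquad\text{for every }\varphi\in\mathcal F_0.
\end{equation}
The tail $\varphi_y$ has length $0$ exactly when $y=S_{\tau_1}$, which gives \eqref{transport} for $|\varphi|=0$.

Let $y<S_{\tau_1}$, and let $t=|\beta_r\cdots\beta_1|$. Then $t$ is the last ladder time of $\Gamma_y$ at a level below the endpoint of $\Gamma_y$. All later ladder times lie strictly above the endpoint, so they are not increase times. The last increase time of $\Gamma_y$ is therefore at most $t$, and so it is an increase time of $\beta_r\cdots\beta_1$. Hence $\varphi_y=\beta_l\cdots\beta_1S_{[0,H_y]}$ for some $0\le l\le r$.

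The point where $S$ starts can be read from $\varphi_y$ alone: it is the last ladder time, possibly $0$, at a level below the endpoint. Thus the equation $\varphi_y=\varphi$ prescribes $y$, $l$, $\beta_1,\dots,\beta_l$ and $S_{[0,H_y]}$. These values occur with probability at most $w(\varphi)$, which proves \eqref{transport}.

Summing \eqref{transport} shows that $w(\mathcal F_0)$ is at least the expected number of good $y$. By recurrence, this number increases to $S_{\tau_1}$ as $r\to\infty$.

\smallskip\noindent\textbf{Step 2: $\mu\ge w(\mathcal F_0)^2$.}
Let $r\ge1$, and let $\mathcal F_0^r$ be the set of paths in $\mathcal F_0$ with maximum less than $r$. A \emph{configuration} consists of $\varphi,\varphi'\in\mathcal F_0^r$ and primes $\beta_1,\dots,\beta_r,\beta'_1,\dots,\beta'_r$. Its mass is the product of their weights, so the total mass is $w(\mathcal F_0^r)^2$. Put
\[
\Gamma=\beta_r\cdots\beta_1\varphi,\qquad\Gamma'=\beta'_r\cdots\beta'_1\varphi',\qquad t=|\Gamma|.
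\]
The endpoint of $\Gamma$ is at least $r$, while the reversal $\tilde\Gamma'$ stays above $-r$. The same holds with $\Gamma$ and $\Gamma'$ exchanged. Hence $\Gamma\tilde\Gamma'$ is a bridge, and $t$ is a single time for it.

Let $\pi$ be the prime factor of this bridge whose time interval $[t_1,t_2]$ satisfies $t_1<t\le t_2$. Assign to the configuration the pair $(\pi,t-t_1)$. A given prime $\pi$ appears in at most $s(\pi)$ such pairs.

Since $t_1$ is an increase time of $\Gamma$, the part of $\pi$ before $t$ is $\beta_l\cdots\beta_1\varphi$ for some $l\le r$. Likewise, the reversal of the part after $t$ is $\beta'_{l'}\cdots\beta'_1\varphi'$ for some $l'\le r$. By unique factorization in $\mathcal F$, the pair determines all these factors. The remaining primes contribute total mass $1$. So the configurations assigned to a given pair have mass at most $w(\pi)$, and $w(\mathcal F_0^r)^2\le\mu$. Now let $r\to\infty$.
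\end{proof}

For the rest of Section \ref{se:one} we assume $\e X=0$ and $\sigma^2<\infty$. Let $\zeta=\min\{j:\tau_j>\tau^-\}$. This is a stopping time for the ladder pieces, and $\p(\zeta>j)=u_j$.

\begin{lemma}\label{l:u}
We have $u_j\asymp1/j$ and $\liminf_{J\to\infty}U(J)/\log J\ge h_-/h_+$.
\end{lemma}
\begin{proof}
Let $Y=\max_{n<\tau^-}S_n$. For $x\ge1$, let $\eta$ be the first time $n\ge1$ with $S_n\notin(0,x)$. By Wald's identity,
\[
\e[S_\eta;Y\ge x]=\e[-S_{\tau^-};Y<x]\uparrow h_-\qquad(x\to\infty).
\]
In particular $u_j\le\p(Y\ge j)\le h_-/j$. By reversal, the expected number of visits to a site $y\ge0$ before $\tau^-$ is the probability that $y$ is a ladder height, which is at most $1$. Hence, for every $R>0$,
\[
\e[S_\eta-x;Y\ge x]\le R\,\p(Y\ge x)+\sum_{z\ge1}\e(X-z-R)^+.
\]
Let $x\to\infty$ and then $R\to\infty$. Since $\e X^2<\infty$, the left side tends to $0$, and so $\p(Y\ge x)\sim h_-/x$. Wald's identity for the ladder heights now gives
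\[
h_+U(J-1)=h_+\e(\zeta\wedge J)=\e S_{\tau_{\zeta\wedge J}}\ge\e(Y\wedge J)\sim h_-\log J.
\]
It remains to bound $u_j$ from below. By (F2),
\begin{equation}\label{tauj}
\p(\tau_j>n)\le j\,\e(\tau_1\wedge n)/n\le Cj/\sqrt n.
\end{equation}
This is at most $1/2$ for $n=Aj^2$, with $A$ a large integer. The events $\{\tau_j\le n\}$ and $\{\tau^->n\}$ are increasing in the steps, so Harris' inequality gives $u_j\ge p_n/2\ge c/j$.
\end{proof}

The last estimate will be used for the upper bound. The simple bound $W_T(m)\le W_T(1)^m$ loses a factor $2^m$, because it lets successive sites move in either direction. The lemma removes this loss.

\begin{lemma}\label{l:chain}
For every $\eps>0$ there is $T_0$ such that, for all $T\ge T_0$ and $m\ge0$,
\[
W_T(m)\le2\Big((1+\eps)\frac{\sigma^2}4\log T\Big)^m.
\]
\end{lemma}
\begin{proof}
Put $\delta=\eps/2$, which we may take to be less than $1$, and $\lambda=\frac{\sigma^2}4\log T$. We first show that there is $R>1$ with
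\begin{equation}\label{jump}
\p(H_y<H_0\wedge H_z)\le\delta^2v(y)\qquad\text{whenever }yz>0,\ |z|\ge R,\ |y|\ge R|z|.
\end{equation}
The walk reaches $z$ before $0$ and $y$ with probability at least $v(z)-v(y)$. So by (F3) the left side of \eqref{jump} is at most
\[
v(y)\Big[1-\big(v(z)-v(y)\big)\big(a(z)+a(-y)-a(z-y)\big)\Big].
\]
As $R\to\infty$, uniformly in the stated range, $v(z)-v(y)\sim\sigma^2/(2|z|)$. Also, each of $a(z)$ and $a(-y)-a(z-y)$ is asymptotic to $|z|/\sigma^2$. The square bracket therefore tends to $0$, which proves \eqref{jump}.

Define $\bar v(y)=v(y)$ for $0<|y|\le\sqrt T$, and $\bar v(y)=\p(H_y<H_0,\,H_y\le T)$ for $|y|>\sqrt T$. With $Z=\max_{n\le T\wedge H_0}|S_n|$, Doob's inequality and (F2) give
\[
\sum_{|y|>\sqrt T}\bar v(y)\le2\e[Z;Z>\sqrt T]\le\frac{2\e Z^2}{\sqrt T}\le\frac{8\sigma^2\,\e(T\wedge H_0)}{\sqrt T}\le C.
\]
Call $y$ \emph{regular} if $R\le|y|\le\sqrt T$. As $T\to\infty$, the sum of $\bar v$ over the irregular $y\neq0$ is $O(1)$, and its sum over the regular $y$ of either sign is $(1+o(1))\lambda$. Call $(y,y')$ a \emph{turn} if $y,y'$ are regular, $yy'<0$ and $|y'/y|\notin(1/R,R)$. Put $\theta(y,y')=\delta$ for a turn and $\theta(y,y')=1$ otherwise.

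Let $m\ge1$. In the sum defining $W_T(m)$, fix the distinct sites $x_i=\omega_{j_i}$ and put $y_i=x_i-x_{i-1}$. The corresponding terms add up to $\prod_{i=1}^mQ_i$. Here $Q_i$ is the probability that the walk from $x_{i-1}$ next visits $\{x_0,\dots,x_m\}$ at $x_i$, and does so within time $T$. Clearly $Q_i\le\bar v(y_i)$.

Suppose that $(y_i,y_{i+1})$ is a turn. If $|y_{i+1}|\ge R|y_i|$, the piece from $x_i$ to $x_{i+1}$ avoids $x_{i-1}$, and \eqref{jump} with $z=-y_i$ gives $Q_{i+1}\le\delta^2v(y_{i+1})$. If $|y_i|\ge R|y_{i+1}|$, the piece from $x_{i-1}$ to $x_i$ avoids $x_{i+1}$. Applying \eqref{jump} to its reversal, with $z=-y_{i+1}$, gives $Q_i\le\delta^2v(y_i)$. Each piece takes part in at most two turns. Therefore
\[
W_T(m)\le\sum_{y_1,\dots,y_m\ne0}\ \prod_{i=1}^m\bar v(y_i)\prod_{i=1}^{m-1}\theta(y_i,y_{i+1}).
\]
Let $\phi(y)=1$ for regular $y$ and $\phi(y)=2$ otherwise. The sum of $v(y')$ over $|y'/y|\in(1/R,R)$ is bounded uniformly in $y$. So for large $T$ and all $y\ne0$,
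\[
\sum_{y'}\theta(y,y')\bar v(y')\phi(y')\le(1+2\delta)\lambda\,\phi(y),\qquad\sum_{y'}\bar v(y')\phi(y')\le2(1+2\delta)\lambda.
\]
Insert the factor $\phi(y_m)\ge1$ and sum over $y_m,\dots,y_1$ in turn.
\end{proof}

\subsection{The Lower Bound}
\begin{proposition}\label{p:lower}
Almost surely, $\liminf g_1^*(N)/\log^2N\ge\sigma^2/16$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:u}, $U(\infty)=\infty$. Lemma \ref{l:mu} and (F1) give $\mu h_-/h_+\ge\sigma^2/2$. Fix $0<c'<h_-/h_+$ and $0<\mu'<\mu$. Call $y\ge0$ \emph{attainable} if $\p(V_j<y\log^2j)=O(j^{-A})$ for every $A$. The attainable numbers form an interval containing $0$. We claim:
\begin{equation}\label{boost}
\text{if $y$ is attainable and $0<a<1$, then so is every $y'\in[0,\ a^2y+c'\mu'a(1-a))$.}
\end{equation}
Fix $0<\eta<1-a$ and put
\[
J=\lfloor j^a\rfloor,\qquad M=\lfloor c'\eta\log J\log j\rfloor,\qquad J'=MJ,\qquad z=\mu'M+y\log^2J'.
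\]
Then $J'=j^{a+o(1)}$ and $z=(a^2y+c'\mu'a\eta+o(1))\log^2j$. Lemmas \ref{l:bridges} and \ref{l:u} give $w(\mathcal B(J,M))\ge\frac12j^{-\eta}$ for large $j$.

For $\beta\in\mathcal B(J,M)$, let $E_\beta$ be the event that the walk begins with $\beta$, and that the walk restarted at the end of $\beta$ satisfies $\tau_{J'}<\tau^-$ and $V_{J'}\ge y\log^2J'$. These events are disjoint. Indeed, suppose that $E_\beta$ and $E_{\beta'}$ both occur with $|\beta|<|\beta'|$. Since $\|\beta'\|\le J'$, the time $|\beta|$ is an increase time of $\beta'$. Then $\beta'$ has more than $M$ prime factors, which is impossible.

Let $E$ be the event that $S_{[0,\tau_b]}$ is a bridge with $s\ge z$ for some $b\le2J'$. Each $E_\beta$ implies $E$: we stop at the end of the bridge that realizes $V_{J'}$ for the restarted walk, and use the additivity of $s$. As $y$ is attainable and $u_{J'}\ge c/J'$,
\[
\p(E)\ge\tfrac12j^{-\eta}\big(u_{J'}-\p(V_{J'}<y\log^2J')\big)\ge j^{-\eta-a-o(1)}.
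\]
The event $E$ is determined by the first $\zeta'=\zeta\wedge2J'$ ladder pieces, and $\e\zeta'\le U(2J')\le C\log j$. Restarting after $\zeta'$ pieces, again and again, produces i.i.d.\ trials that use $\zeta'_1,\zeta'_2,\dots$ pieces.

Take $r=\lfloor j^{1-\delta}\rfloor$ trials, where $0<\delta<1-a-\eta$. They all fail with probability at most $\exp(-j^{1-\delta-a-\eta-o(1)})$. Since $e^t\le1+2t$ on $[0,1]$,
\[
\p(\zeta_1'+\dots+\zeta'_r>j)\le\exp\Big(\frac{-j+2r\,\e\zeta'}{2J'}\Big)\le\exp(-j^{1-a-o(1)}).
\]
Outside these two events, $V_j\ge z$. Letting $\eta\uparrow1-a$ proves \eqref{boost}.

Let $y^*$ be the supremum of the attainable numbers. By \eqref{boost}, $y^*\ge c'\mu'a/(1+a)$ for every $a<1$. Letting $a\uparrow1$, $c'\uparrow h_-/h_+$ and $\mu'\uparrow\mu$ gives $y^*\ge\sigma^2/4$.

Fix $y<\sigma^2/4$ and $\eps>0$. By \eqref{tauj} and the Borel--Cantelli lemma, almost surely $V_j\ge y\log^2j$ and $\tau_j\le j^{2+\eps}$ whenever $j$ is a large power of $2$. Then \eqref{gV} gives $\liminf g_1^*(N)/\log^2N\ge y/(2+\eps)^2$.
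\end{proof}

\subsection{The Upper Bound}
\begin{proposition}\label{p:upper}
Almost surely, $\limsup g_1^*(N)/\log^2N\le\sigma^2/16$.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and an integer $K\ge1$. Put $T_i=N^{i/K}$ and $\lambda_i=(1+\eps)\frac{\sigma^2}4\log T_i=i\lambda_1$. For $n\le N$ and $1\le i\le K$, say that a single time $j$ of $S_{[0,n]}$ has \emph{type} $i$ if $T_{i-1}\le n-j<T_i$. Let $x_i(n)$ be the number of these, and let $m_i(n)=\lfloor x_i(n)/\lambda_i\rfloor$. Define
\[
L_b=\Big(\frac12\Big(1-\frac{b-1}K\Big)+\eps\Big)\log N,\qquad1\le b\le K.
\]
We claim that
\begin{equation}\label{barrier}
\p\Big(\sum_{i=b}^Km_i(n)>L_b\text{ for some }n\le N\text{ and }b\le K\Big)\le N^{-\eps+o(1)}.
\end{equation}
If the inequality in \eqref{barrier} holds for $n$ and $b$, there are integers $0\le l_i\le m_i(n)$, $b\le i\le K$, with sum $l=\lceil L_b\rceil$. There are $N^{o(1)}$ choices of $b$ and $(l_i)$, so we may fix one.

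Consider tuples $j_1<\dots<j_l\le N$. Give the first $l_K$ entries the label $K$, the next $l_{K-1}$ the label $K-1$, and so on. Let $Z$ be the number of tuples such that
\begin{itemize}
\item $j_{r+1}-j_r\le T_i$ whenever $r<l$ and $j_r$ has label $i$;
\item every $j_r$ is single for the walk up to time $j_l+\lceil T_{b-1}\rceil$.
\end{itemize}
The definition of $Z$ does not involve $n$. Cut the path at the first entry of each label and at $j_l$. The resulting pieces are independent. The first contributes at most $q_{j_1}$ and the last at most $q_{\lceil T_{b-1}\rceil}$. Summing over its gaps, the piece with label $i$ contributes at most $W_{T_i}(l_i)$, or $W_{T_i}(l_i-1)$ for the last label present. By Lemma \ref{l:chain} and (F2),
\[
\e Z\le\Big(\sum_{j\le N}q_j\Big)q_{\lceil T_{b-1}\rceil}\prod_{i=b}^K2\lambda_i^{l_i}\le C2^K\sqrt{N/T_{b-1}}\ \prod_{i=b}^K\lambda_i^{l_i}.
\]
On the other hand, suppose that $m_i(n)\ge l_i$ for all $i\ge b$, for some $n\le N$. Any choice of $l_i$ single times of type $i$, for each $i\geq b$, is counted by $Z$. Since $x_i(n)\ge\lambda_il_i$, $l_i=O(\log N)$ and $\lambda_i\asymp\log N$, Stirling's formula gives
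\[
Z\ge\prod_{i=b}^K\binom{x_i(n)}{l_i}\ge\prod_{i=b}^K\frac{((\lambda_i-1)l_i)^{l_i}}{l_i!}\ge N^{-o(1)}e^l\prod_{i=b}^K\lambda_i^{l_i}.
\]
As $e^l\ge N^\eps\sqrt{N/T_{b-1}}$, Markov's inequality proves \eqref{barrier}.

Outside the event in \eqref{barrier}, for every $n\le N$,
\begin{align*}
g_1(n)&\le2+\sum_{i=1}^K\lambda_i(m_i(n)+1)=\lambda_1\sum_{b=1}^K\sum_{i=b}^Km_i(n)+O(\log N)\\
&\le\lambda_1\sum_{b=1}^KL_b+O(\log N)=(1+\eps)\Big(1+\frac1K+4\eps\Big)\frac{\sigma^2}{16}\log^2N+O(\log N).
\end{align*}
Apply the Borel--Cantelli lemma along the powers of $2$, and let $\eps\to0$ and $K\to\infty$.
\end{proof}

Propositions \ref{p:lower} and \ref{p:upper} together prove Proposition \ref{p:one}.

\section{Proof of Proposition \ref{p:comp}}\label{se:comp}
Let $S$ be recurrent and fix $k\ge2$. An \emph{excursion} is a path whose first return to $0$ is its last step. Given an integer $D\ge1$, call it \emph{short} if it has length at most $D$ and stays in $[-D,D]$. Let $\rho=\rho_D$ be the total weight of the short excursions. By recurrence, $\rho_D\uparrow1$ as $D\to\infty$.

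A site visited exactly $k$ times is \emph{tight} if the $k-1$ excursions between its visits are all short, and \emph{loose} otherwise. Write $g_k=g_k^{\rm t}+g_k^{\rm l}$ accordingly. A set of sites is \emph{separated} if its points are more than $D$ apart. If $x>3Dm$, a set of at least $x$ integers has at least $(x-3Dm)^m/m!$ separated subsets of size $m$.

\begin{lemma}\label{l:surgery}
Let $N,m\ge1$, $x>3Dm$, $y\ge0$ and $\Delta=kDm$. If $\rho>0$, then
\begin{align}
\sum_{n\le N}\p\big(g_1(n)\ge x,\ g_k(n)\le y\big)&\le(N+\Delta+1)\Big(\frac{y+\Delta}{\rho^{k-1}(x-3Dm)}\Big)^m,\label{ins}\\
\sum_{n\le N}\p\big(g_k^{\rm t}(n)\ge x,\ g_1(n)\le y\big)&\le(N+1)\Big(\frac{y+\Delta}{x-3Dm}\Big)^m,\label{del}\\
\sum_{n\le N}\p\big(g_k^{\rm l}(n)\ge x\big)&\le(N+1)^2\Big(\frac{3^km(1-\rho)(1+W_N(1))}{x-3Dm}\Big)^m.\label{loose}
\end{align}
\end{lemma}
\begin{proof}
Let $A$ be a separated set of $m$ sites, and let $\omega$ visit each of them exactly once. At each site of $A$, insert $k-1$ short excursions. They do not meet the other sites of $A$, so in the new path $\omega'$ every site of $A$ is tight. For fixed $A$, this is a weight-preserving bijection from the pairs ($\omega$, list of excursions) onto the paths in which every site of $A$ is tight. The lengths of $\omega$ and $\omega'$ differ by at most $\Delta$. So do their values of $g_1$, and their values of $g_k$.

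For \eqref{ins}, apply this map to all $\omega$ with $|\omega|\le N$, $g_1(\omega)\ge x$ and $g_k(\omega)\le y$, with all admissible $A$ and all lists of excursions. These triples have total weight at least the left side of \eqref{ins} times $\rho^{(k-1)m}(x-3Dm)^m/m!$. Their images $(\omega',A)$ are distinct and satisfy $|\omega'|\le N+\Delta$ and $g_k(\omega')\le y+\Delta$. The paths of any one length have total weight $1$, so the images have total weight at most $(N+\Delta+1)(y+\Delta)^m/m!$. This gives \eqref{ins}.

For \eqref{del}, apply the inverse map to all $\omega'$ with $|\omega'|\le N$, $g_k^{\rm t}(\omega')\ge x$ and $g_1(\omega')\le y$, with all separated sets $A$ of $m$ tight sites. These pairs have total weight at least the left side of \eqref{del} times $(x-3Dm)^m/m!$. Their images have total weight at most $(N+1)\rho^{(k-1)m}(y+\Delta)^m/m!$.

For \eqref{loose}, we bound the total weight of the pairs $(\omega,A)$, where $|\omega|\le N$ and $A$ is a separated set of $m$ loose sites of $\omega$. Cut $\omega$ at its $km$ visits to $A$. This gives two end pieces and $km-1$ middle pieces. A middle piece is \emph{new} if it ends at a site of $A$ not visited before, \emph{short} if it is a short excursion, and \emph{long} otherwise.

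There are exactly $m-1$ new pieces. Each site of $A$ has an excursion that is not short, and the last piece of that excursion is long. So there are at least $m$ long pieces.

Fix the sequence of types, in one of at most $3^{km}$ ways, and choose the pieces in order. The pieces already chosen determine the set $A'\subset A$ of sites visited so far. The choices for a new piece have total weight at most $W_N(1)$, since both its endpoints are single. The choices for a short piece have total weight at most $1$. A long piece is a run of the walk up to its next visit to $A'$. Since $A'$ is separated, this run is a short excursion with probability $\rho$, so the choices for a long piece have total weight at most $1-\rho$. Each end piece contributes at most $N+1$.

The pairs $(\omega,A)$ thus have total weight at most $(N+1)^23^{km}W_N(1)^{m-1}(1-\rho)^m$. Divide by $(x-3Dm)^m/m!$ and use $m!\le m^m$.
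\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}]
Let $N$ run through the powers of $2$ and put $x_N=\frac\eps4\log^2N$. Fix any $D$ with $\rho^{k-1}>1-\eps$. Use \eqref{ins} and \eqref{del} with $m=\lceil\log^{3/2}N\rceil$ and $y=(1-\eps)x$, for all integers $x\in[x_N,N+1]$. Since $Dm=o(x_N)$, the two fractions are at most $1-c$ for large $N$, uniformly in $x$. The bounds sum over $x$ to at most $CN^2e^{-cm}$. By the Borel--Cantelli lemma, almost surely, for all large $N$ and all $n\le N$,
\begin{equation}\label{both}
g_k(n)\ge(1-\eps)g_1(n)-x_N,\qquad g_1(n)\ge(1-\eps)g_k^{\rm t}(n)-x_N.
\end{equation}
Taking $N/2<n\le N$ proves (i).

If $\e X^2<\infty$, then $W_N(1)\le C\log N$ by \eqref{W1} and (F2). Use \eqref{loose} with $m=\lceil\log N\rceil$ and $x=x_N$. For large $N$ the fraction is at most $C3^k(1-\rho)/\eps$, where $C$ does not depend on $D$. Take $D$ so large that this is below $e^{-3}$. The bound is then $O(1/N)$, so almost surely $\max_{n\le N}g_k^{\rm l}(n)\le x_N$ for all large $N$. With \eqref{both}, this proves (ii).

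For (iii), let $\chi=2/\alpha-1$ and repeat the argument with $x_N=\frac\eps4N^\chi$ and $D=\lceil N^{\chi/2}\rceil$. We still have $Dm=o(x_N)$. By \eqref{W1} and (F4),
\[
W_N(1)\le CN^\chi,\qquad1-\rho_D\le q_D+\p\Big(\max_{i\le D}|S_i|>D\Big)\le CD^{1/\alpha-1}.
\]
So the fraction in \eqref{loose} tends to $0$, and we conclude as before.
\end{proof}

\section{Proof of Proposition \ref{p:conv}}\label{se:conv}
Let $S$ be recurrent. Permuting finitely many steps changes $g_1(n)$ by a bounded amount. By the Hewitt--Savage law, $\limsup g_1(n)/\log^2n$ is therefore almost surely constant. We assume that it is finite and prove that $\e X^2<\infty$. The assumption gives a constant $C_0$ with
\begin{equation}\label{hyp}
\p(g_1^*(N)\ge C_0\log^2N)\to0.
\end{equation}
It holds equally for the walk $-S$, whose quantities we mark with a hat.

\smallskip\noindent\textbf{Step 1: ladder times grow polynomially.}
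Put $x=\lceil C_0\log^2N\rceil$. Apply \eqref{subadd} and the strong Markov property at the first time that $g_1$ equals $ix$. This gives
\[
\p(g_1^*(N)\ge(i+1)x)\le\p(g_1^*(N)\ge ix)\,\p(g_1^*(N)\ge x).
\]
So $\e g_1^*(N)\le2x$ for large $N$. By \eqref{mean}, $(N+1)q_N^2\le2x$, and hence $q_n\le Cn^{-1/3}$. Conditioning on a negative first step shows that
\begin{equation}\label{weak}
\p(X<0)\,\p(\tau_1>n)\le\hat p_{n+1}\le q_{n+1}.
\end{equation}
Thus $\p(\tau_j>j^5)\le j\,\p(\tau_1>j^4)\to0$. By \eqref{gV} and \eqref{hyp},
\begin{equation}\label{Vsmall}
\p(V_j\ge25C_0\log^2j)\to0.
\end{equation}

\smallskip\noindent\textbf{Step 2: an upper bound on $U$.}
Suppose that $U(\infty)=\infty$, and let $0<\mu'<\mu$. Put $M=\lfloor(U(J)-1)\log J\rfloor\le J^2$. By Lemma \ref{l:bridges}, $w(\mathcal B(J,M))\ge1/(2J)$ for large $J$. These bridges have size at most $J^3$, and the walk begins with at most one bridge of each size. Hence $\p(V_{J^3}\ge\mu'M)\ge1/(2J^4)$.

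Using $J^5$ disjoint groups of $J^3$ ladder pieces, we get $\p(V_{J^8}\ge\mu'M)\to1$. Comparison with \eqref{Vsmall} yields
\begin{equation}\label{muU}
\mu'\limsup_{J\to\infty}\frac{U(J)}{\log J}\le1600\,C_0\qquad\text{for all }0<\mu'<\mu.
\end{equation}
It follows that $U(J)=O(\log J)$, which is trivially true also when $U(\infty)<\infty$. In the same way $\hat U(J)=O(\log J)$.

\smallskip\noindent\textbf{Step 3: a lower bound on $U\hat U$.}
The event that $S_{[0,n]}$ is a bridge is the intersection of $\{\tau^->n\}$ with the event that $n$ is a ladder time. Both are increasing in the steps and have probability $p_n$. A bridge of length $n$ has size at most $n$, so Harris' inequality gives
\[
U(J)\ge\sum_{n=0}^Jp_n^2,\qquad\hat U(J)\ge\sum_{n=0}^J\hat p_n^2.
\]
Splitting $S_{[0,n]}$ at its first maximum and using \eqref{weak}, we get
\[
1=\sum_{i=0}^np_i\,\p(\tau_1>n-i)\le C\sum_{i=0}^np_i\hat p_{n-i}.
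\]
Let $P_n=p_0+\dots+p_n$ and $\hat P_n=\hat p_0+\dots+\hat p_n$. Summing the last inequality gives $n+1\le CP_n\hat P_n$. By the Cauchy--Schwarz inequality and Hardy's inequality $\sum_{n\le J}(P_n/(n+1))^2\le4\sum_{n\le J}p_n^2$,
\[
\log J\le\sum_{n=0}^J\frac1{n+1}\le C\sum_{n=0}^J\frac{P_n}{n+1}\cdot\frac{\hat P_n}{n+1}\le4C\sqrt{U(J)\hat U(J)}.
\]

Steps 2 and 3 show that $U(J)\asymp\hat U(J)\asymp\log J$. Then \eqref{muU} and its analogue for $-S$ force $\mu<\infty$ and $\hat\mu<\infty$. By Lemma \ref{l:mu}, both $h_+$ and $\hat h_+$ are finite. Since $h_-\le\hat h_+$, (F1) gives $\e X^2<\infty$. \qed

\section{Proof of Theorem \ref{stable}}\label{se:stable}
Put $\chi=2/\alpha-1\in(0,1)$ and $\kappa(n)=n^\chi(\log\log n)^{1-\chi}$. By the Hewitt--Savage law and Proposition \ref{p:comp}(i) and (iii), it suffices to show that $0<\limsup g_1^*(N)/\kappa(N)<\infty$ almost surely. We cut time into about $\log\log N$ blocks, as is usual for the range of a walk; see \cite{Ch10}.

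By \eqref{mean}, \eqref{W1} and (F4), $\e g_1(n)\asymp n^\chi$ and $W_n(1)\le Cn^\chi$. To count sets of $m\ge1$ single times, fix their $m-1$ gaps and sum first over the earliest time. This gives
\begin{equation}\label{stmom}
\e\binom{g_1(n)}m\le W_n(1)^{m-1}\max_{n'\le n}\e g_1(n')\le(Cn^\chi)^m.
\end{equation}

\smallskip\noindent\textbf{The upper bound.}
Let $\|Y\|_\psi=\inf\{b>0:\e e^{|Y|/b}\le2\}$. Summing \eqref{stmom} against $(2Cn^\chi)^{-m}$ shows that $\|g_1(n)\|_\psi\le Cn^\chi$. If $N=2^r$, each interval $[0,n]$ with $1\le n\le N$ is a union of dyadic intervals, at most one of each length. Combining \eqref{subadd} with the standard bound $\|\max_{i\le L}|Y_i|\|_\psi\le C\log(L+1)\max_i\|Y_i\|_\psi$, we get
\[
\|g_1^*(N)\|_\psi\le C\sum_{i=0}^r(i+1)(N2^{-i})^\chi\le CN^\chi.
\]
By monotonicity this extends to all $N\ge1$. Now put $\ell=\lceil\log\log N\rceil$ and $t=\lceil N/\ell\rceil$. By \eqref{subadd}, $g_1^*(N)$ is at most a sum of $\ell$ independent copies of $g_1^*(t)$. So
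\[
\p\big(g_1^*(N)>3C\ell t^\chi\big)\le2^\ell e^{-3\ell}\le(\log N)^{-2}.
\]
Since $\ell t^\chi\asymp\kappa(N)$, the Borel--Cantelli lemma along the powers of $2$ shows that the limsup is finite.

\smallskip\noindent\textbf{The lower bound.}
Replacing $S$ by $-S$ if necessary, assume that $c_+>0$. By \eqref{stmom} and the Paley--Zygmund inequality, there is $c_1>0$ with $\p(g_1(n)\ge c_1t^\chi)\ge2c_1$ whenever $t\le n<2t$. By (F4), there is $A$ such that $h=At^{1/\alpha}$ satisfies $\p(\max_{i\le2t}|S_i|>h)\le c_1$ for all $t\geq1$.

A \emph{block} is a path of length $n+1$, where $t\le n<2t$, with the following properties. Up to time $n$ it stays in $[-h,h]$ and visits at least $c_1t^\chi$ sites exactly once, and its last step exceeds $3h$. The earlier steps are at most $2h$, so no block is a proper initial segment of another. Hence, for large $t$, the walk begins with a block with probability at least $tc_1\p(X>3h)\ge c_2$, where $0<c_2<1$.

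Put $n_j=j^{2j}$, $\ell=\lfloor\log j/\log(1/c_2)\rfloor$ and $t=\lfloor n_j/(4\ell)\rfloor$. Let $E_j$ be the event that the walk after time $n_{j-1}$ begins with $\ell$ consecutive blocks. For large $j$, this event depends only on the steps in $(n_{j-1},n_j]$, and $\p(E_j)\ge c_2^\ell\ge1/j$. So infinitely many $E_j$ occur. By (F4),
\[
\p\Big(\max_{i\le n_{j-1}}|S_i|>h/2\Big)\le C(j^{-2}\log j)^{1/\alpha},
\]
which is summable because $\alpha<2$.

On $E_j$, let $z_i$ be the starting site of the $i$-th block. Then $z_{i+1}>z_i+2h$, so the intervals $[z_i-h,z_i+h]$ are disjoint. For all large $j$, the walk up to time $n_{j-1}$ lies in the first of them. The sites visited once in blocks $2,\dots,\ell$ are therefore visited once by the whole walk up to the end of the last block. Thus, for infinitely many $j$,
\[
g_1^*(n_j)\ge(\ell-1)c_1t^\chi\ge c\,\kappa(n_j).\qquad\qed
\]

\end{document}
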